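\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The optimal fourth moment theorem in the Wigner chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
For a normalized self-adjoint element of a homogeneous Wigner chaos, the Wasserstein distance to the semicircular law is shown to be at most $27$ times the square root of the fourth free cumulant. The exponent is optimal, the constant does not depend on the order of the chaos, and the kernel need not be fully symmetric. In a fixed chaos, the exact asymptotics of this distance, and of the free Stein discrepancy, are computed in terms of the third and fourth moments.
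\end{abstract}

\section{Introduction}
\subsection{The optimal fourth moment theorem}
We fix a centred jointly semicircular family in a tracial $W^*$-probability space $(\mathcal{A},\tau)$, spanning a separable subspace of $L^2(\mathcal{A},\tau)$. Write $\mathcal{P}_n$ for the $L^2$-closure of the polynomials of degree at most $n$ in this family, so that
$$\mathcal{H}_n:=\mathcal{P}_n\ominus\mathcal{P}_{n-1}$$
is the \emph{homogeneous Wigner chaos} of order $n$. Our first result bounds the $2$-Wasserstein distance to a standard semicircular variable $S$, in all the chaoses at once.

\begin{theorem}[see Theorem~\ref{thA}]\label{introA}
For every $n\geq2$ and every self-adjoint $F\in\mathcal{H}_n$ with $\tau(F^2)=1$,
$$W_2(F,S)\leq 27\left(\tau(F^4)-2\right)^{1/2}.$$
\end{theorem}

The exponent $1/2$ cannot be increased. If the third moment is also taken into account, the distance can be computed to first order.

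\begin{theorem}[see Theorem~\ref{thB}]\label{introB}
There is an absolute constant $c_0>0$ such that, if $F$ is as above and $\theta:=n^{3/4}(\tau(F^4)-2)^{1/4}\leq c_0$, then
$$W_2(F,S)=\left(\frac{\tau(F^3)^2}{9}+\frac{(\tau(F^4)-2)^2}{16}\right)^{1/2}\big(1+O(\theta)\big),$$
with an absolute implied constant.
\end{theorem}

In a fixed chaos, $W_2(F,S)$ is therefore of the exact order $|\tau(F^3)|+\tau(F^4)-2$ (Corollary~\ref{corall}). In a chaos of odd order it is linear in $\tau(F^4)-2$. Theorem~\ref{thB} gives the same rate for every $W_p$ with $1\leq p\leq\infty$, for the Kolmogorov and total variation distances, and for the free Stein discrepancy. The range $\theta\leq c_0$ is optimal up to the value of $c_0$ (Section~\ref{Sec:sharp}).

The qualitative fourth moment theorem in the Wigner chaos is due to Kemp, Nourdin, Peccati and Speicher~\cite{KNPS}, who also obtained a square-root bound for $n=2$ in a smooth distance $d_{\mathcal{C}_2}$. Bourguin and Campese~\cite{BC} extended that bound to all orders, for fully symmetric kernels. The closest result to ours is the theorem of C\'ebron~\cite{C}, which needs no such symmetry:
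\begin{equation}\label{cebron}
d_{\mathcal{C}_2}(F,S)\leq W_2(F,S)\leq\Sigma^*(F|S)\leq n^{3/4}\left(\tau(F^4)-2\right)^{1/4},
\end{equation}
where $\Sigma^*$ is the free Stein discrepancy of Fathi and Nelson~\cite{FN}. His method was extended to vectors by Diez~\cite{D} and to sums of two chaoses by Chen and Li~\cite{CL}, again with the exponent $1/4$ outside the fully symmetric case. For fully symmetric kernels, the known bound is $W_2(F,S)\leq\sqrt n\,(\tau(F^4)-2)^{1/2}$, credited to C\'ebron in~\cite{CL}. Theorem~\ref{introA} removes both the symmetry assumption and the factor $\sqrt n$. In Theorem~\ref{introB}, the right-hand side of \eqref{cebron} becomes the \emph{relative} error. For freely infinitely divisible laws, which cover the case $n=2$, a square-root bound in Kolmogorov distance was proved by Arizmendi and Jaramillo~\cite{AJ}. In the classical Wiener chaos, the order of the total variation distance in terms of the third and fourth cumulants was found by Nourdin and Peccati~\cite{NP}.

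Theorem~\ref{introA} rests on the observation that $F$ acts on the tensor powers of its kernel as the free Jacobi matrix, up to an operator of norm at most $(2(\tau(F^4)-2))^{1/2}$. For Theorem~\ref{introB}, we show that the free cumulants of order at least five are negligible compared with the fourth one. We then recover the distribution from its $R$-transform, following the superconvergence argument of Bercovici and Voiculescu~\cite{BV}. Related expansions for sums of free variables are due to Chistyakov and G\"otze~\cite{CG}.

\subsection{Notation}
Inner products are antilinear in the first variable, and $\mathcal{A}$ acts on $L^2(\mathcal{A},\tau)$ by left multiplication. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, are absolute. In particular they never depend on $n$.

The distribution of a self-adjoint $F\in\mathcal{A}$ is denoted by $\mu$. That of $S$ is $\sigma$, with density $\rho(y)=\frac1{2\pi}\sqrt{(4-y^2)_+}$. The Chebyshev polynomials, given by $U_k(2\cos t)=\sin((k+1)t)/\sin t$, are orthonormal in $L^2(\sigma)$. The \emph{monotone transport} from $\sigma$ to $\mu$ is
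$$T(y):=\inf\{x:\mu((-\infty,x])\geq\sigma((-\infty,y])\},\qquad |y|<2,$$
and $W_p(F,S)=\|T-\id\|_{L^p(\sigma)}$ for $1\leq p\leq\infty$. The distances $d_{\mathrm{Kol}}(F,S)$ and $d_{\mathrm{TV}}(F,S)$ are the suprema of $|\mu(E)-\sigma(E)|$ over half-lines and over Borel sets $E$.

The Cauchy transforms of $\mu$ and $\sigma$ are $G(z)=\tau((z-F)^{-1})$ and $s(z)$. The \emph{$R$-transform} $R(w)=\sum_{k\geq0}\kappa_{k+1}w^k$ is defined near $0$ by $G(1/w+R(w))=w$, and the $\kappa_k$ are the \emph{free cumulants} of $F$. If $\tau(F)=0$ and $\tau(F^2)=1$, then
$$\kappa_1=0,\qquad\kappa_2=1,\qquad\kappa_3=\tau(F^3),\qquad\kappa_4=\tau(F^4)-2.$$

Finally, let $\partial X^m=\sum_{i+j=m-1}X^i\otimes X^j$. An element $A\in L^2(\mathcal{A},\tau)^{\otimes2}$ is a \emph{free Stein kernel} of $F$ if $\tau(FP(F))=\langle A,\partial P(F)\rangle$ for every polynomial $P$. The discrepancy $\Sigma^*(F|S)$ is the infimum of $\|A-1\otimes1\|$ over these kernels.

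\subsection{Organisation of the paper}
Section~\ref{Sec:general} concerns arbitrary self-adjoint elements. Proposition~\ref{propW} bounds the Wasserstein distance for an element which acts almost as the free Jacobi matrix, and Proposition~\ref{propT} expands the monotone transport in terms of the free cumulants.

In Section~\ref{Sec:chaos}, Propositions~\ref{propchain} and~\ref{propR} verify the hypotheses of these two results in a homogeneous chaos. The fourth moment theorems follow in Section~\ref{Sec:main}, and their sharpness is discussed in Section~\ref{Sec:sharp}.

\section{Two criteria for semicircular approximation}\label{Sec:general}
Let $F\in\mathcal{A}$ be self-adjoint, and let $(e_m)_{m\geq0}$ be an orthonormal sequence in $L^2(\mathcal{A},\tau)$ with $e_0=1$. On its closed span $\mathcal{K}$, the free Jacobi matrix is given by $Je_m=e_{m+1}+e_{m-1}$, where $e_{-1}=0$. The spectral measure of $J$ at $e_0$ is $\sigma$. Set
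$$B:=F|_{\mathcal{K}}-J:\mathcal{K}\to L^2(\mathcal{A},\tau).$$
Given $\varepsilon>0$, we call $(e_m)$ an \emph{$\varepsilon$-chain} for $F$ if, for some real number $\lambda$,
$$\|B\|\leq\varepsilon,\qquad Be_0=0,\qquad\langle e_j,Be_m\rangle=\lambda\,\mathbf{1}_{j=m}\quad(j\geq0,\ m\geq1).$$
In that case $|\lambda|\leq\varepsilon$.

\subsection{The Cauchy transform and the distribution function}
\begin{lemma}\label{lemG}
If $F$ has an $\varepsilon$-chain, then for $\im z=y>0$ and $s=s(z)$,
$$\left|\frac{\lambda s^4}{1-s^2}\right|\leq\frac{\varepsilon}{y}|\im s|\qquad\text{and}\qquad\left|G(z)-s-\frac{\lambda s^4}{1-s^2}\right|\leq\frac{\varepsilon^2}{y^2}|\im s|.$$
\end{lemma}
\begin{proof}
The vector $v(z):=(z-J)^{-1}e_0=\sum_{m\geq0}s^{m+1}e_m$ satisfies $\|v(z)\|^2=\|v(\bar z)\|^2=|\im s|/y$. Since $(z-F)v(z)=e_0-Bv(z)$, we have
$$(z-F)^{-1}e_0=v(z)+(z-F)^{-1}Bv(z).$$
Using this identity at $z$, and then at $\bar z$, gives
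$$G(z)=s+\langle v(\bar z),Bv(z)\rangle+\langle Bv(\bar z),(z-F)^{-1}Bv(z)\rangle.$$
The middle term equals $\lambda\sum_{m\geq1}s^{2m+2}$ and has modulus at most $\varepsilon\|v(z)\|^2$. The last term has modulus at most $\varepsilon^2\|v(z)\|^2/y$.
\end{proof}

We pass to distribution functions by a form of Pleijel's inequality~\cite{P}, whose proof is included.

\begin{lemma}\label{lemKol}
If $F$ has an $\varepsilon$-chain, then for $|a|\leq2$,
$$|\mu((a,\infty))-\sigma((a,\infty))|\leq1.6\,\varepsilon\sqrt{4-a^2+2\varepsilon}.$$
Moreover, $d_{\mathrm{Kol}}(F,S)\leq3.5\,\varepsilon$.
\end{lemma}
\begin{proof}
For every real $t$,
$$\left|\mathbf{1}_{t>0}-\frac12-\frac1\pi\Big(\arctan t+\frac t{1+t^2}\Big)\right|\leq\frac1{2(1+t^2)}.$$
Indeed, with $|t|=\cot\alpha$, this reads $\alpha-\sin\alpha\cos\alpha\leq\frac\pi2\sin^2\alpha$ on $[0,\pi/2]$. The right side minus the left side vanishes at both ends, and it first increases and then decreases.

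Take $t=(x-a)/\varepsilon$ and integrate against $\mu$. With $z_0=a+i\varepsilon$, we get
$$\left|\mu((a,\infty))-\frac12+\frac1\pi\int_\varepsilon^\infty\re G(a+iy)\,\diff y+\frac\varepsilon\pi\re G(z_0)\right|\leq\frac\varepsilon2|\im G(z_0)|.$$
The same holds for $\sigma$ and $s$. Put $\Delta=G-s$. As $(1/4+1/\pi^2)^{1/2}\leq0.6$, the quantity to be estimated is at most
\begin{equation}\label{three}
\varepsilon|\im s(z_0)|+0.6\,\varepsilon|\Delta(z_0)|+\frac1\pi\left|\int_\varepsilon^\infty\re\Delta(a+iy)\,\diff y\right|.
\end{equation}

Let $\beta=\sqrt{4-a^2+2\varepsilon}$. For $z=a+iy$ we have $2|\im s(z)|=\re\sqrt{4-z^2}-y$ and $(\re\sqrt{4-z^2})^2\leq4-a^2+y^2+2y$. Hence
$$|\im s(a+iy)|\leq\frac12\sqrt{4-a^2+2y}\leq\frac\beta2\sqrt{y/\varepsilon}\qquad(y\geq\varepsilon).$$
In particular, Lemma~\ref{lemG} gives $|\Delta(z_0)|\leq\beta$. Next, $s^4/(1-s^2)$ is the $z$-derivative of $-s^3/3$, and $|s|\leq1$, so
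$$\left|\int_\varepsilon^\infty\re\frac{\lambda s^4}{1-s^2}\,\diff y\right|=\frac{|\lambda|}3|\im (s(z_0)^3)|\leq\varepsilon|\im s(z_0)|\leq\frac{\varepsilon\beta}2.$$
The remainder in Lemma~\ref{lemG} contributes at most $\frac12\varepsilon^{3/2}\beta\int_\varepsilon^\infty y^{-3/2}\diff y=\varepsilon\beta$ to the integral. Thus \eqref{three} is at most $(0.5+0.6+\frac3{2\pi})\varepsilon\beta\leq1.6\,\varepsilon\beta$.

By monotonicity, the Kolmogorov distance is a supremum over $|a|\leq2$. Its bound follows if $\varepsilon\leq2/7$, and is trivial otherwise.
\end{proof}

\subsection{The Wasserstein distance}
The spectrum of $F$ may extend far beyond $[-2,2]$. The next lemma controls the mass which lies there.

\begin{lemma}\label{lemtail}
If $F$ has an $\varepsilon$-chain, then $\int(|x|-2)_+^2\,\diff\mu(x)\leq4\varepsilon^2$.
\end{lemma}
\begin{proof}
Let $E=\mathbf{1}_{[2,\infty)}(F)$ and $u=(F-2)e_0=(J-2)e_0$. The vector $Ee^{-t(F-2)}e^{-t(2-J)}u$ tends to $0$ as $t\to\infty$, and its derivative is $-Ee^{-t(F-2)}Be^{-t(2-J)}u$. Therefore
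$$\|Eu\|\leq\varepsilon\int_0^\infty\|e^{-t(2-J)}u\|\,\diff t.$$
By the Cauchy--Schwarz inequality with weight $1+t^2$,
\begin{align*}
\int(x-2)_+^2\,\diff\mu=\|Eu\|^2&\leq\frac{\pi\varepsilon^2}2\int\!\!\int_0^\infty(1+t^2)(2-y)^2e^{-2t(2-y)}\,\diff t\,\diff\sigma(y)\\
&=\frac{\pi\varepsilon^2}2\int\Big(\frac{2-y}2+\frac1{4(2-y)}\Big)\diff\sigma(y)=\frac{5\pi}8\varepsilon^2\leq2\varepsilon^2.
\end{align*}
The other tail is treated by noting that $((-1)^me_m)$ is an $\varepsilon$-chain for $-F$.
\end{proof}

\begin{prop}\label{propW}
If $F$ has an $\varepsilon$-chain, then $W_2(F,S)\leq19\,\varepsilon$.
\end{prop}
\begin{proof}
Let $|y|<2$, and suppose first that $a:=y+17\varepsilon\leq2$. Let $b$ be the maximum of $\sqrt{4-x^2}$ on $[y,a]$. Evaluation at the midpoint gives $b^2\geq17\varepsilon$. On $[y,a]$, the concave function $4-x^2$ lies above a tent function of height $b^2$, so its square root has mean at least $2b/3$. Consequently,
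$$\sigma([y,a])\geq\frac{17}{3\pi}\varepsilon b>1.6\sqrt{\frac{19}{17}}\,\varepsilon b\geq1.6\,\varepsilon\sqrt{4-a^2+2\varepsilon}.$$
By Lemma~\ref{lemKol}, $\mu((-\infty,a])>\sigma((-\infty,y])$, and so $T(y)\leq y+17\varepsilon$. If instead $y+17\varepsilon>2$, then $T(y)-y\leq17\varepsilon+(T(y)-2)_+$. Arguing in the same way with $y-17\varepsilon$, we obtain
$$|T(y)-y|\leq17\varepsilon+(|T(y)|-2)_+.$$
It remains to take the norm in $L^2(\sigma)$ and to apply Lemma~\ref{lemtail}.
\end{proof}

\subsection{The free Stein discrepancy}
A chain also provides a Stein kernel. It is built from a commutator, in the manner of Voiculescu's dual systems~\cite{V}.

\begin{lemma}\label{lemStein}
If $F$ has an $\varepsilon$-chain, then $\Sigma^*(F|S)\leq4\sqrt\varepsilon+2\varepsilon$.
\end{lemma}
\begin{proof}
Let $M=\lceil1/\varepsilon\rceil$ and $c_m=(1-\frac{m-1}M)_+$. Define $Ze_0=0$ and $Ze_m=c_me_{m-1}$ for $m\geq1$, and extend $Z$, $J$ and $B$ by zero on $\mathcal{K}^\perp$. Since $Z^*e_0=e_1=F$,
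$$\tau(F^{m+1})=\langle e_0,[Z,F^m]e_0\rangle=\sum_{i+j=m-1}\langle F^i,[Z,F]F^j\rangle.$$
A Hilbert--Schmidt operator $X$ defines a linear form $P\otimes Q\mapsto\langle P^*,XQ\rangle$ of norm $\|X\|_{HS}$ on $L^2(\mathcal{A},\tau)^{\otimes2}$. For $X=[Z,F]$, this form is represented by a Stein kernel. For the projection $E_0$ onto $\mathbb{C}e_0$, it is represented by $1\otimes1$. Thus $\Sigma^*(F|S)\leq\|[Z,F]-E_0\|_{HS}$.

Now $[Z,F]=[Z,J]+ZB^*-BZ$ and $\|Z\|_{HS}^2\leq M$. Moreover, $[Z,J]e_0=e_0$ and
$$[Z,J]e_m=(c_{m+1}-c_m)e_m+(c_{m-1}-c_m)e_{m-2}\qquad(m\geq1).$$
Hence $\Sigma^*(F|S)\leq\sqrt{2/M}+2\varepsilon\sqrt M\leq4\sqrt\varepsilon+2\varepsilon$.
\end{proof}

\subsection{The $R$-transform and the monotone transport}
Our second criterion is a quantitative form of superconvergence. As in~\cite{BV}, the distribution is read on the curve where $1/w+R(w)$ is real.

\begin{prop}\label{propT}
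There is an absolute $c>0$ with the following property. Let $F$ be self-adjoint with $\tau(F)=0$ and $\tau(F^2)=1$, and let $\delta=|\kappa_3|+|\kappa_4|$. Suppose that, for some number $\eta$,
$$\delta\leq\eta\leq c\qquad\text{and}\qquad\sum_{k\geq4}2^k|\kappa_{k+1}|\leq\eta\delta.$$
Then, uniformly in $|y|<2$,
$$T(y)=y+\frac{\kappa_3}3U_2(y)+\frac{\kappa_4}4U_3(y)+O(\eta\delta).$$
Moreover, $d_{\mathrm{TV}}(F,S)=O(\delta)$ and $\Sigma^*(F|S)=(\kappa_3^2/2+\kappa_4^2/3)^{1/2}+O(\eta\delta)$.
\end{prop}
\begin{proof}
Write $h_k=\kappa_{k+1}$. Sums without limits run over $k\geq2$. We have $\sum2^k|h_k|=O(\delta)$, so $K(w):=1/w+w+\sum h_kw^k$ is holomorphic for $0<|w|<2$.

\emph{The distribution.} For $u,t$ real and $y=2\cos t$,
$$\im K(e^{u+it})=\sin t\,\Big(2\sinh u+\sum h_ke^{ku}U_{k-1}(y)\Big).$$
On $[-2,2]$, the $U_k$ and their derivatives grow polynomially in $k$, and $e^{1/2}<2$. So the last sum and its first derivatives are $O(\delta)$ for $|u|\leq1/2$ and $|y|\leq2$. If $c$ is small, the bracket has a unique zero $u=u(y)$ in $[-1/2,1/2]$. This zero is a $C^1$ function of $y\in[-2,2]$, with
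$$u=O(\delta),\qquad u'=O(\delta),\qquad u=-\frac12\sum h_kU_{k-1}+O(\delta^2).$$
On the closed curve $\gamma(t)=e^{u(2\cos t)+it}$, the function $K$ takes the real value
\begin{equation}\label{eqx}
\begin{aligned}
x(y)&:=y\cosh u+\frac12\sum h_ke^{ku}(U_k-U_{k-2})\\
&\phantom{:}=y+\frac12\sum h_k(U_k-U_{k-2})+O(\delta^2),
\end{aligned}
\end{equation}
where the error is $O(\delta^2)$ in $C^1([-2,2])$. In particular $x$ is increasing. Since $(U_k-U_{k-2})'=kU_{k-1}$,
\begin{equation}\label{eqq}
q:=e^ux'=1+\frac12\sum(k-1)h_kU_{k-1}+O(\delta^2).
\end{equation}

Let $P$ be a polynomial and $j\geq0$. In the integral of $PG^{j+1}$ around the spectrum, substitute $z=K(w)$ with $w$ on a small circle, and then deform this circle to $\gamma$. The substitution reverses the orientation, and we find
\begin{equation}\label{contour}
\begin{aligned}
\frac1{2\pi i}\oint P(z)G(z)^{j+1}\diff z&=\frac1{\pi i}\int_{-\pi}^\pi P(x(y))\,\gamma(t)^{j+1}x'(y)\sin t\,\diff t\\
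&=\int P(x(y))\,e^{ju(y)}U_j(y)\,q(y)\,\diff\sigma(y).
\end{aligned}
\end{equation}
The case $j=0$ shows that $q\sigma$ is a probability measure and that $\mu$ is its image under $x$.

\emph{The transport.} We have $T=x\circ\zeta$, where $\zeta$ is the monotone transport from $\sigma$ to $q\sigma$. It is determined by
$$\int_y^{\zeta(y)}q\,\diff\sigma=-Q(y),\qquad Q(y):=\int_{-2}^y(q-1)\,\diff\sigma.$$
If $\phi$ is bounded and $\int\phi\,\diff\sigma=0$, then integrating from the nearer endpoint gives
\begin{equation}\label{edge}
\left|\int_{-2}^y\phi\,\diff\sigma\right|\leq\|\phi\|_\infty(2-|y|)\rho(y).
\end{equation}
On the interval with centre $y$ and radius $2\|q-1\|_\infty(2-|y|)$, the density $q\rho$ equals $\rho(y)(1+O(\delta))$. By \eqref{edge}, each half of this interval has $q\sigma$-mass at least $|Q(y)|$. The interval therefore contains $\zeta(y)$, and
$$\zeta(y)-y=-Q(y)/\rho(y)+O(\delta^2).$$
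For $k\geq2$, the substitution $y=2\cos t$ gives
$$\int_{-2}^yU_{k-1}\,\diff\sigma=-\rho(y)\Big(\frac{U_{k-2}(y)}{k-1}-\frac{U_k(y)}{k+1}\Big).$$
The remainder in \eqref{eqq} has mean zero, so \eqref{edge} applies to it. Hence
$$\zeta(y)-y=\frac12\sum h_k\Big(U_{k-2}(y)-\frac{k-1}{k+1}U_k(y)\Big)+O(\delta^2).$$
Together with \eqref{eqx}, this yields $T(y)=y+\sum\frac{h_k}{k+1}U_k(y)+O(\delta^2)$. The terms with $k\geq4$ add up to $O(\eta\delta)$, and $\delta^2\leq\eta\delta$.

\emph{The total variation.} The density of $\mu$ at $x(y)$ is $e^{u(y)}\rho(y)$. Since $\rho'$ is integrable and $x(y)-y=O(\delta)$,
$$d_{\mathrm{TV}}(F,S)\leq\int_{-2}^2|e^{u(y)}\rho(y)-\rho(x(y))|\,x'(y)\,\diff y=O(\delta).$$

\emph{The Stein discrepancy.} Define $p_j$ on the support of $\mu$ by $p_j(x(y))=e^{ju(y)}U_j(y)$. By \eqref{contour}, $\int p_j(x)(z-x)^{-1}\diff\mu(x)=G(z)^{j+1}$ for large $z$. The uniformly convergent series
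$$A:=1\otimes1+\sum\frac{h_k}k\sum_{i+j=k-1}p_i\otimes p_j$$
thus satisfies
$$\iint\frac{A(x_1,x_2)\,\diff\mu(x_1)\,\diff\mu(x_2)}{(z-x_1)(z-x_2)}=G(z)R(G(z))=\int\frac{x\,\diff\mu(x)}{z-x}.$$
Expanding in powers of $1/z$ shows that $A$ is a Stein kernel of $F$. The other Stein kernels are obtained by adding a vector orthogonal to all the $\partial P(F)$. So $\Sigma^*(F|S)$ is the norm of the projection of $A-1\otimes1$ onto the closed span of the $\partial P(F)$.

Let $P_0=\frac{\kappa_3}2U_2+\frac{\kappa_4}3U_3$. We have $\partial U_k=\sum_{i+j=k-1}U_i\otimes U_j$, and $p_j=U_j+O(\delta)$ for $j\leq2$. Hence $A-1\otimes1=\partial P_0+O(\eta\delta)$ uniformly, and
$$\Sigma^*(F|S)=\|\partial P_0\|_{L^2(\mu\otimes\mu)}+O(\eta\delta)=\|\partial P_0\|_{L^2(\sigma\otimes\sigma)}+O(\eta\delta).$$
The last norm equals $(\kappa_3^2/2+\kappa_4^2/3)^{1/2}$.
\end{proof}

\section{Semicircular approximation in the Wigner chaos}\label{Sec:chaos}
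\subsection{The Wigner chaos as a Fock space}
We use the calculus of Biane and Speicher~\cite[Section 5.3]{BS}, written in a basis. Let $(S_\alpha)$ be a countable orthonormal basis of $\mathcal{H}_1$ made of self-adjoint elements. For a word $a$ in the letters $\alpha$, let $|a|$ be its length and $\tilde a$ its reversal. Let $I(a)$ be the projection onto $\mathcal{H}_{|a|}$ of the corresponding product of the $S_\alpha$.

The $I(a)$ form an orthonormal basis of $\mathcal{F}:=\bigoplus_{d\geq0}\mathcal{H}_d$, and we identify a vector $\xi$ with its coefficients $\xi(a)$. We write $\Omega=1$, and $\pi_d$ for the projection onto the vectors of \emph{degree} $d$, that is, onto $\mathcal{H}_d$. For vectors of bounded degree, $\xi\otimes\xi'\in\mathcal{F}$ denotes the product given by concatenation of words. The adjoint is $\xi^*(a)=\overline{\xi(\tilde a)}$. It is antiunitary and reverses this product.

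We need two facts~\cite[Propositions 5.3.3 and 5.3.9]{BS}. The \emph{product formula} states that, for $\phi\in\mathcal{H}_d$, the operator product $\phi\xi$ equals $\sum_{k=0}^d\phi\overset{k}{\frown}\xi$, where $\phi\overset{k}{\frown}\xi$ is supported on the words of length at least $d-k$ and
$$(\phi\overset{k}{\frown}\xi)(ac)=\sum_{|b|=k}\phi(ab)\,\xi(\tilde bc)\qquad(|a|=d-k).$$
Secondly, the derivation $\partial_\alpha$ on polynomials in the semicircular family, with values in $\mathcal{A}\otimes\mathcal{A}$ and defined by $\partial_\alpha S_\beta=\mathbf{1}_{\alpha=\beta}\,1\otimes1$, satisfies
\begin{equation}\label{malliavin}
\partial_\alpha I(a)=\sum_{a=b\alpha c}I(b)\otimes I(c)\ \in\mathcal{A}\otimes\mathcal{A}.
\end{equation}

For the rest of the paper, $n\geq2$ and $F\in\mathcal{H}_n$ is self-adjoint with $\tau(F^2)=1$. We write $f=F\Omega$ for its kernel and set
$$\theta:=n^{3/4}\kappa_4^{1/4},\qquad F_k\xi:=f\overset{k}{\frown}\xi,\qquad V:=F_0,\qquad D:=\sum_{k=1}^{n-1}F_k,\qquad g:=Df.$$
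Then $V\xi=f\otimes\xi$ and $F_n=V^*$. Thus $F=V+D+V^*$ on $\mathcal{F}$, and $D$ is self-adjoint. Furthermore $F^2\Omega=f\otimes f+g+\Omega$, where $g=g^*$ has its components in the degrees $2,4,\ldots,2n-2$.

For $1\leq k\leq n-1$, let $M_k$ be the matrix $(f(ab))_{|a|=n-k,\,|b|=k}$, and let $m_k\in(0,1]$ be its Schatten $4$-norm. We have $\|F_k\|\leq\|M_k\|\leq m_k$. Since $f=f^*$,
\begin{equation}\label{gk}
(F_kf)(ab)=(M_kM_k^*)(a,\tilde b)\qquad(|a|=|b|=n-k).
\end{equation}
We recover the fourth moment formula of~\cite{KNPS}, together with an expression for the third moment:
$$\kappa_4=\|g\|^2=\sum_{k=1}^{n-1}m_k^4,\qquad\kappa_3=\langle f,g\rangle.$$
In particular $|\kappa_3|\leq\sqrt{\kappa_4}$, and $\|D\|\leq\sum_{k=1}^{n-1}m_k\leq\theta$ by H\"older's inequality.

\subsection{A chain for elements of a homogeneous chaos}
\begin{prop}\label{propchain}
The vectors $e_m:=f^{\otimes m}$ form a $\sqrt{2\kappa_4}$-chain for $F$, with $\lambda=\kappa_3$.
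\end{prop}
\begin{proof}
These are unit vectors of distinct degrees, and $Fe_0=e_1$. Each $F_k$ reads at most the first $n$ letters of a word. So, for $m\geq1$,
$$Fe_m=(Ff)\otimes e_{m-1}=e_{m+1}+e_{m-1}+g\otimes e_{m-1},$$
that is, $Be_m=g\otimes e_{m-1}$. The only multiple of $n$ in $[2,2n-2]$ is $n$, whence $\langle e_j,Be_m\rangle=\langle f,g\rangle\mathbf{1}_{j=m}$.

Write $g=g'+g''$, where $g'$ collects the degrees smaller than $n$. The vectors $g'\otimes e_{m-1}$ occupy disjoint ranges of degrees, so they are pairwise orthogonal. The same is true of the vectors $g''\otimes e_{m-1}$. Therefore $\|B\|\leq\|g'\|+\|g''\|\leq\sqrt2\,\|g\|$.
\end{proof}

\subsection{An equation for the $R$-transform}
For $\phi\in\mathcal{F}$ and $l\geq0$, the formula $(L_l(\phi)\xi)(c)=\sum_{|b|=l}\phi(\tilde b)\xi(bc)$ defines an operator of norm at most $\|\pi_l\phi\|$. We introduce the bounded bilinear map
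$$N(\phi,\xi):=\sum_{l=1}^{n-1}\ \sum_{k=0}^{n-1-l}L_l(\phi)F_k\xi.$$
It involves only the degrees $1,\ldots,n-1$ of $\phi$. The term $(l,k)$ changes the degree of $\xi$ by $n-l-2k$, which lies strictly between $-n$ and $n$.

For $w$ near $0$, put
$$\psi(w):=(1+wR(w)-wF)^{-1}\Omega.$$
The Taylor coefficients of $\psi$ are polynomials in $F$, so each of them has bounded degree. The following lemma comes from following the first letter of a word. The same kind of decomposition underlies the Stein kernel of~\cite{C}.

\begin{lemma}\label{lemeq}
We have $\langle\Omega,\psi\rangle=1$, $\langle f,\psi\rangle=R(w)$ and
\begin{equation}\label{fixed}
\psi=\Omega+w\big(V\psi+D\psi+N(\psi,\psi)\big).
\end{equation}
\end{lemma}
\begin{proof}
The first identity is the definition of $R$. The second follows by pairing $(1+wR-wF)\psi=\Omega$ with $\Omega$.

Let $\xi_j=F^j\Omega$. We claim that, for $m\geq1$,
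\begin{equation}\label{firstletter}
\xi_m-\tau(F^m)\Omega=\sum_{i+j=m-1}\big(\tau(F^i)(V+D)\xi_j+N(\xi_i,\xi_j)\big).
\end{equation}
Both sides are continuous in $f$, so we may assume that $f$ has finite support. Neither side has a component of degree zero. By \eqref{malliavin}, the coefficient of $\xi_m$ at a word $\alpha a$ is the coefficient at $a$ of $(\tau\otimes\id)\partial_\alpha F^m$. Since $\tau(F^iI(b))=\xi_i(\tilde b)$, the Leibniz rule gives
$$(\tau\otimes\id)\partial_\alpha F^m=\sum_{i+j=m-1}\ \sum_{b,c}\xi_i(\tilde b)\,f(b\alpha c)\,I(c)F^j.$$
Fix the length $l\in\{0,\ldots,n-1\}$ of $b$, and expand $I(c)F^j$ by the product formula. Once the first letter $\alpha$ is restored, the contraction of order $k\in\{0,\ldots,n-1-l\}$ contributes $L_l(\xi_i)F_k\xi_j$. As $L_0(\xi_i)=\tau(F^i)$, this proves \eqref{firstletter}.

Multiply by $z^{-m-1}$ and sum over $m$. For large $z$, the vector $\xi=(z-F)^{-1}\Omega$ satisfies
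$$\xi-G(z)\Omega=G(z)(V+D)\xi+N(\xi,\xi).$$
At $z=1/w+R(w)$ we have $G(z)=w$ and $\xi=w\psi$, which gives \eqref{fixed}.
\end{proof}

\begin{lemma}\label{lemN}
For all $\phi,\xi\in\mathcal{F}$:
\begin{enumerate}
\item[(a)] $\|N(\phi,\xi)\|\leq2\theta\sqrt n\,\|\phi\|\|\xi\|$;
\item[(b)] $\|N(\phi,\xi)\|\leq2\theta\|\phi\|\|\xi\|$ if $\xi$ has a single degree;
\item[(c)] $|\langle f,N(\phi,\xi)\rangle|\leq2\theta\|\phi\|\|\xi\|$;
\item[(d)] $|\langle f,N(\phi,f)\rangle|\leq\theta\sqrt{\kappa_4}\,\|\phi\|$;
\item[(e)] $|\langle g,f\otimes g\rangle|=|\langle g,g\otimes f\rangle|\leq\theta\kappa_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $m_0:=\max_{1\leq k<n}m_k$, so that $m_0\leq\theta$ and $\sum_{k=0}^{n-1}m_k\leq2\theta$. Every term of $N$ satisfies
$$\|L_l(\phi)F_k\|\leq m_k\|\pi_l\phi\|.$$
This is clear for $k\geq1$. For $k=0$, it follows from $L_l(\phi)V\xi=(L_l(\phi)f)\otimes\xi$ and $\|L_l(\phi)f\|\leq\|M_{n-l}\|\|\pi_l\phi\|$.

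Summing over $k$ and $l$ gives (a). If $\xi$ has a single degree and $k$ is fixed, the terms with different $l$ are orthogonal, which gives (b). For (c), apply the Cauchy--Schwarz inequality in $l$ to
$$|\langle f,N(\phi,\xi)\rangle|\leq\sum_km_k\sum_l\|\pi_l\phi\|\,\|\pi_{l+2k}\xi\|.$$

For the last two bounds, note that if $\phi$ and $\xi$ are orthogonal to $\Omega$ and have bounded degree, then
\begin{equation}\label{split}
|\langle f,\phi\otimes\xi\rangle|\leq\sum_{k=1}^{n-1}\|M_k\|\,\|\pi_{n-k}\phi\|\,\|\pi_k\xi\|\leq\theta\|\phi\|\|\xi\|.
\end{equation}
In (d), we may assume that $\phi$ has its degrees in $[1,n-1]$. Only the terms with $l+2k=n$ contribute, and such a term equals
$$\sum_{|b'|=l}\ \sum_{|a|=|b|=k}\phi(\tilde b')\,f(b'ab)\sum_{|c|=n-k}\overline{f(ac)}\,f(\tilde bc).$$
By \eqref{gk}, the inner sum is $\overline{g(ab)}$. Thus $\langle f,N(\phi,f)\rangle=\langle\phi^*\otimes g,f\rangle$, and \eqref{split} applies.

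Finally, $\langle g,f\otimes g\rangle=\langle f,D(f\otimes g)\rangle=\langle f,g\otimes g\rangle$, so \eqref{split} applies again. Taking adjoints shows that the two inner products in (e) are complex conjugates.
\end{proof}

\subsection{The higher cumulants and the fourth moment}
\begin{prop}\label{propR}
If $\theta\leq1/250$, then $\sum_{k\geq4}2^k|\kappa_{k+1}|\leq C\theta\kappa_4$.
\end{prop}
\begin{proof}
We solve \eqref{fixed} in a norm for which $V$ is small. Let $\Pi_j$ be the projection onto the degrees in $[jn,(j+1)n)$. For vectors, and for formal power series of vectors, set
$$\|\xi\|_*:=\sum_{j\geq0}4^{-j}\|\Pi_j\xi\|,\qquad\tn{\textstyle\sum_kw^k\xi_k}:=\sum_{k\geq0}2^k\|\xi_k\|_*.$$
We have $\|V\xi\|_*=\frac14\|\xi\|_*$, so $w(1-wV)^{-1}$ multiplies $\tn{\cdot}$ by at most $4$. Let
$$\psi^0:=(1-wV)^{-1}\Omega=\sum_{m\geq0}w^me_m,\qquad\chi:=\psi-\psi^0.$$
Then $\tn{\psi^0}=2$. Also $D\psi^0=\sum_{m\geq1}w^mg\otimes e_{m-1}$ and $\|g\|_*\leq\frac54\sqrt{\kappa_4}$, so $\tn{D\psi^0}\leq5\sqrt{\kappa_4}$. Since $N(\psi^0,\cdot)=0$, equation \eqref{fixed} becomes
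\begin{equation}\label{eqchi}
\chi=w(1-wV)^{-1}\big(D\psi^0+D\chi+N(\chi,\psi^0)+N(\chi,\chi)\big).
\end{equation}

The operators $D$ and $N(\phi,\cdot)$ send the range of $\Pi_j$ into that of $\Pi_{j-1}+\Pi_j+\Pi_{j+1}$, and $4+1+\frac14\leq6$. Moreover, $N(\phi,\cdot)$ depends only on $\Pi_0\phi$. Using $\|D\|\leq\theta$ and parts (a) and (b) of Lemma~\ref{lemN}, we get
\begin{equation}\label{starbounds}
\begin{gathered}
\|D\xi\|_*\leq6\theta\|\xi\|_*,\qquad\|N(\phi,e_m)\|_*\leq12\theta\|\phi\|_*\|e_m\|_*,\\
\|N(\phi,\xi)\|_*\leq12\theta\sqrt n\,\|\phi\|_*\|\xi\|_*.
\end{gathered}
\end{equation}
Let $X_p$ be the norm $\tn{\cdot}$ of the Taylor polynomial of $\chi$ of order $p$. Then $X_0=0$, and \eqref{eqchi} and \eqref{starbounds} give
$$X_{p+1}\leq20\sqrt{\kappa_4}+120\,\theta X_p+48\,\theta\sqrt n\,X_p^2.$$
We have $\sqrt{n\kappa_4}\leq\theta^2$ and $120\theta+1920\theta^3\leq1/2$. By induction, $X_p\leq40\sqrt{\kappa_4}$ for all $p$, and so $\tn{\chi}\leq40\sqrt{\kappa_4}$. Inserting this bound in \eqref{eqchi} yields
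$$\chi=\sum_{i,j\geq0}w^{i+j+2}\,e_i\otimes g\otimes e_j+\chi^1,\qquad\tn{\chi^1}=O(\theta\sqrt{\kappa_4}).$$

We now pair \eqref{fixed} with $f$. By Lemma~\ref{lemeq},
$$R(w)=w+w\langle g,\psi\rangle+w\langle f,N(\chi,\psi)\rangle.$$
Discarding the terms which vanish for reasons of degree, we obtain
\begin{align*}
R(w)-w-\kappa_3w^2-\kappa_4w^3={}&w^4\langle g,f\otimes g+g\otimes f\rangle+w\langle g,\chi^1\rangle\\
&+w^2\langle f,N(\chi,f)\rangle+w\langle f,N(\chi,\chi)\rangle.
\end{align*}
The right-hand side involves only the degrees of $\chi$ and $\chi^1$ below $2n$, on which $\|\cdot\|\leq4\|\cdot\|_*$. Measure a scalar series $\sum a_kw^k$ by $\sum2^k|a_k|$. Each of the four terms is then $O(\theta\kappa_4)$: the first by Lemma~\ref{lemN}(e), the second because $\|g\|=\sqrt{\kappa_4}$, the third by Lemma~\ref{lemN}(d), and the fourth by Lemma~\ref{lemN}(c).
\end{proof}

\subsection{Optimal fourth moment theorems}\label{Sec:main}
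In the three statements below, $n\geq2$ and $F$ is a self-adjoint element of $\mathcal{H}_n$ with $\tau(F^2)=1$. Recall that $\kappa_3=\tau(F^3)$, $\kappa_4=\tau(F^4)-2$ and $\theta=n^{3/4}\kappa_4^{1/4}$.

\begin{theorem}\label{thA}
We have
$$W_2(F,S)\leq27\sqrt{\kappa_4}\qquad\text{and}\qquad d_{\mathrm{Kol}}(F,S)\leq5\sqrt{\kappa_4}.$$
\end{theorem}
\begin{proof}
By Proposition~\ref{propchain}, we can apply Proposition~\ref{propW} and Lemma~\ref{lemKol} with $\varepsilon=\sqrt{2\kappa_4}$.
\end{proof}

By the first inequality of \eqref{cebron}, the bound for $W_2$ also holds for $d_{\mathcal{C}_2}$.

\begin{theorem}\label{thB}
There is an absolute constant $c_0>0$ such that, if $\theta\leq c_0$, then uniformly in $1\leq p\leq\infty$,
$$W_p(F,S)=\Big\|\frac{\kappa_3}3U_2+\frac{\kappa_4}4U_3\Big\|_{L^p(\sigma)}\big(1+O(\theta)\big).$$
For $p=2$, the norm equals $(\kappa_3^2/9+\kappa_4^2/16)^{1/2}$. Under the same assumption,
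$$\Sigma^*(F|S)=\Big(\frac{\kappa_3^2}2+\frac{\kappa_4^2}3\Big)^{1/2}\big(1+O(\theta)\big)$$
and
$$d_{\mathrm{Kol}}(F,S)\asymp d_{\mathrm{TV}}(F,S)\asymp|\kappa_3|+\kappa_4.$$
\end{theorem}
\begin{proof}
For small $\theta$, we have $\delta:=|\kappa_3|+\kappa_4\leq2\sqrt{\kappa_4}\leq\theta$. By Proposition~\ref{propR}, Proposition~\ref{propT} applies with $\eta=C\theta$. All norms on the span of $U_2$ and $U_3$ are equivalent, so the main terms above are at least $c\delta$. The errors $O(\theta\delta)$ are therefore relative errors $O(\theta)$. Finally, $\mu$ and $\sigma$ are supported in $[-3,3]$, which gives
$$c\delta\leq W_1(F,S)\leq6\,d_{\mathrm{Kol}}(F,S)\leq6\,d_{\mathrm{TV}}(F,S)\leq C\delta.\qedhere$$
\end{proof}

The case $p=\infty$ shows that, in a fixed chaos, convergence of the fourth moment to $2$ forces the spectrum to converge to $[-2,2]$.

\begin{corollary}\label{corall}
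Without any restriction on $\theta$,
$$c\,n^{-3/2}\big(|\kappa_3|+\kappa_4\big)\leq W_2(F,S)\leq C\big(|\kappa_3|+n^{3/2}\kappa_4\big)$$
and $\Sigma^*(F|S)\leq Cn^{3/4}\sqrt{\kappa_4}$.
\end{corollary}
\begin{proof}
If $\theta\leq c_0$, the upper bounds follow from Theorem~\ref{thB}. If $\theta>c_0$, then $\sqrt{\kappa_4}\leq c_0^{-2}n^{3/2}\kappa_4$ and $\kappa_4^{1/4}\leq c_0^{-1}n^{3/4}\sqrt{\kappa_4}$. They then follow from Theorem~\ref{thA}, and from Lemma~\ref{lemStein} with $\varepsilon=\sqrt{2\kappa_4}$.

For the lower bound, $m_k\leq1$ gives $\|F\|\leq n+1$ and $\tau(F^4)\leq n+1$, hence $\tau(F^6)\leq(n+1)^3$. For $k=3,4$, the Cauchy--Schwarz inequality gives
$$|\kappa_k|=\left|\int(T(y)^k-y^k)\,\diff\sigma(y)\right|\leq C\big(1+\tau(F^6)\big)^{1/2}\,W_2(F,S).\qedhere$$
\end{proof}

\subsection{Sharpness of the bounds}\label{Sec:sharp}
Let $S_0,S_1,\ldots$ be free standard semicircular variables. Consider a finite sum $F=\sum_it_iU_n(S_i)\in\mathcal{H}_n$, with $t_i\geq0$ and $\sum t_i^2=1$. Each $M_k$ has singular values $t_i$, so $\kappa_4=(n-1)\sum t_i^4$. Also $\kappa_3=\sum t_i^3$ if $n$ is even, and $\kappa_3=0$ if $n$ is odd.

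First take $r$ equal coefficients, and let $r\to\infty$ with $n$ fixed. Theorem~\ref{thB} gives
$$W_2(F,S)\sim\frac13\Big(\frac{\kappa_4}{n-1}\Big)^{1/2}\quad(n\text{ even}),\qquad W_2(F,S)\sim\frac{\kappa_4}4\quad(n\text{ odd}).$$
So the exponent of Theorem~\ref{introA} is optimal in every chaos of even order, and the best constant there is at least $1/3$. The next example shows what happens when the order grows.

\begin{prop}\label{propsharp}
For every odd $n\geq7$, there is a self-adjoint $F\in\mathcal{H}_n$ with $\tau(F^2)=1$, $\kappa_3=0$ and $\kappa_4\asymp n^{-3}$, such that $W_p(F,S)\geq c\,\kappa_4^{1/p}$ for all $1\leq p<\infty$.
\end{prop}
\begin{proof}
Take $t_0=6/(n+1)$ and $(n+1)^4$ further equal coefficients. Then $\kappa_4\asymp n^{-3}$. Let $E$ be the spectral projection of $S_0$ on $[2\cos\frac\pi{2(n+1)},2]$. We have $\tau(E)\asymp n^{-3}$, and $U_n\geq(n+1)/2$ on this interval. By freeness, $\tau(EF)=t_0\,\tau(EU_n(S_0))\geq3\tau(E)$. Hence
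$$\tau(E)\leq\tau\big(E(F-2)_+\big)\leq\tau(E)^{1-1/p}\,\|(F-2)_+\|_{L^p(\tau)}\leq\tau(E)^{1-1/p}\,W_p(F,S),$$
where the last step uses $(T(y)-2)_+\leq|T(y)-y|$.
\end{proof}

In this example $\theta\asymp1$, whereas $W_2(F,S)\asymp\sqrt{\kappa_4}\asymp n^{3/2}\kappa_4$. Thus Theorem~\ref{introB} fails if $c_0$ is replaced by a large constant, and the factor $n^{3/2}$ in the upper bound of Corollary~\ref{corall} is optimal. The example also shows that Theorem~\ref{introA} cannot be extended to $W_p$ for any $p>2$.

Two points are not settled here. We have not determined the best constant in Theorem~\ref{introA}. We also do not know whether the factor $n^{3/4}$ can be removed from the bound on the Stein discrepancy in Corollary~\ref{corall}: uniformly in $n$, Lemma~\ref{lemStein} only gives $\Sigma^*(F|S)\leq C(\kappa_4^{1/4}+\kappa_4^{1/2})$.

\end{document}
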